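\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Nonlocal equations with gradient constraints]{Optimal Regularity for Nonlocal Equations with Gradient Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal interior regularity for fully nonlinear nonlocal equations of order $2s$ with a convex gradient constraint. For $s>\frac12$ the solution is $C^{1,\alpha}$, and it is $C^{2s}$ when the operator is of Bellman type; the right-hand side need only be bounded and continuous. For $s=\frac12$ and a constant right-hand side the gradient has a logarithmic modulus of continuity. For $s<\frac12$ the solution is only Lipschitz. Examples show that none of these statements can be improved. For the fractional Laplacian with smooth data and a constant right-hand side, the $C^{1,s}$ regularity of the obstacle problem holds exactly when $s\ge\frac23$.
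\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the problem
\begin{equation}\label{main}
\begin{cases}
\max\{-Iu-f,\;H(Du)\}=0&\text{in }U,\\
u=\varphi&\text{in }\R^n\setminus U,
\end{cases}
\end{equation}
which arises in the singular control of jump processes. The set $\{H\le0\}$ is a convex body, and $I$ is a nonlocal elliptic operator of order $2s$, the model being $I=-(-\Delta)^s$.

The regularity theory of the unconstrained equation goes back to Caffarelli and Silvestre \cite{CS1,CS2}. For the rough kernels that we allow, Kriventsov \cite{Kr} proved $C^{1,\alpha}$ estimates when $s>\frac12$, and Serra \cite{Se} proved $C^{2s+\alpha}$ estimates for concave equations. For the obstacle problem with a smooth obstacle the optimal regularity is $C^{1,s}$. This is due to Caffarelli, Salsa and Silvestre \cite{CSS} for the fractional Laplacian; see \cite{CRS,RW,RTW} for other operators and local estimates, and \cite{CDS,RTW,Sa2} for less regular obstacles.

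The closest earlier work is that of Safdari \cite{Sa}. He takes $f=0$ and assumes that $\partial U$ and $\varphi$ are $C^2$, that $\varphi$ is convex near $\partial U$, and that $H(D\varphi)<0$. By a reduction to a double obstacle problem he obtains a solution in $C^{1,\alpha}_{\rm loc}(U)$ for some small $\alpha$. In the version of June 2021 this is stated for every $s\in(0,1)$, but the proof uses the estimate of \cite{Kr}, which requires $s>\frac12$. We will see that the statement is false for $s\le\frac12$. We know of no stronger regularity result for \eqref{main}.

Second order equations with gradient constraints have a longer history; see Evans \cite{Ev}, Ishii and Koike \cite{IK}, and Hynd and Mawi \cite{HM}. Constraints that are not strictly convex are treated in \cite{Sa3}, concave solutions in \cite{CQ}, and second order operators with an added integral term in \cite{MF}. The variational counterpart goes back to Brezis and Stampacchia \cite{BS}. In the second order theory the best general regularity is $C^{1,1}$. This space has two nonlocal analogues, $C^{1,s}$ and $C^{2s}$, and we show that the right one for \eqref{main} is $C^{2s}$. Along the way we prove uniqueness, allow a variable $f$, and remove the convexity of $\varphi$. For constraints such as $|Du|\le1$ we need no smoothness of $\partial U$ or $\varphi$.

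We now describe the setting. Put
\[
\delta u(x,y)=u(x+y)+u(x-y)-2u(x),\qquad d\mu(y)=(1-s)|y|^{-n-2s}dy .
\]
The class $\mathcal L_0$ consists of the operators $Lu(x)=\int\delta u(x,y)a(y)\,d\mu(y)$ with $a$ even and $0<\lambda\le a\le\Lambda$. Its extremal operators are
\[
M^+u=\int(\Lambda\,\delta u^+-\lambda\,\delta u^-)\,d\mu,\qquad M^-u=-M^+(-u).
\]
As in \cite{CS1}, a nonlocal operator assigns a number $Iu(x)$ to each bounded $u$ that is $C^{1,1}$ at $x$, and $Iu$ is continuous where $u$ is $C^2$. It is \emph{elliptic} if $M^-(u-v)\le Iu-Iv\le M^+(u-v)$. We call $I$ a \emph{Bellman operator} if it is the infimum, or the supremum, of a family $L_a+c_a$ with $L_a\in\mathcal L_0$ and uniformly bounded constants $c_a$. Linear operators and $M^\pm$ are examples.

Let $K\subset\R^n$ be a compact convex set with $0$ in its interior. Its gauge, the dual gauge and the polar set are
\[
\gamma(x)=\inf\{t>0:x\in tK\},\qquad\gamma^\circ(p)=\max_{x\ne0}\frac{p\cdot x}{\gamma(x)},\qquad K^\circ=\{\gamma^\circ\le1\}.
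\]
\begin{defn}
A bounded function $u$ on $\R^n$ is \textbf{admissible} if $u(x)-u(y)\le\gamma(x-y)$ for all $x,y$. Equivalently, $u$ is Lipschitz and $Du\in K^\circ$ a.e.
\end{defn}
For admissible $\varphi$, the largest admissible function equal to $\varphi$ outside $U$ is the obstacle
\[
\rho(x)=\min_{y\notin U}\,[\varphi(y)+\gamma(x-y)].
\]
When $x\in U$ the minimum is attained on $\partial U$. We write $d$ for the distance to $\partial U$.

\begin{assumption}\label{A1}\leavevmode
\begin{enumerate}
\item[(a)] $I$ is elliptic and translation invariant, $I0=0$, and $0<s<1$.
\item[(b)] $U$ is open and bounded, $f$ is bounded and continuous on $U$, $\varphi$ is admissible, and $H=\gamma^\circ-1$.
\item[(c)] There is an admissible $v$ with $-Iv\le f$ in $U$ and $v=\varphi$ outside $U$.
\end{enumerate}
\end{assumption}
Condition (c) is necessary for the existence of a solution. It holds with $v=0$ when $\varphi=0$ and $f\ge0$.

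\begin{assumption}\label{A2}
At least one of the following holds.
\begin{enumerate}
\item[(a)] $\gamma$ is locally $C^{1,1}$ in $\R^n\setminus\{0\}$.
\item[(b)] $U$ satisfies a uniform exterior ball condition, $\varphi$ is $C^{1,1}$ near $\partial U$, and $\gamma^\circ(D\varphi)<1$ on $\partial U$.
\end{enumerate}
\end{assumption}
Case (a) asks nothing of $U$ and $\varphi$, and case (b) asks nothing of $K$. Define
\[
\omega_s(t)=t^{2s-1}\quad(s>\tfrac12),\qquad\omega_{1/2}(t)=\frac1{\log(2+1/t)} .
\]

\begin{thm}\label{T1}
Under Assumptions \ref{A1} and \ref{A2}, problem \eqref{main} has a unique viscosity solution $u$. It is Lipschitz on $\R^n$, and the following hold in every open set $V\subset\subset U$.
\begin{enumerate}
\item[(i)] If $s>s_0>\frac12$, then $u\in C^{1,\alpha}(\overline V)$ with $\alpha=\alpha(n,\lambda,\Lambda,s_0)>0$. At every $x_0\in V$ with $u(x_0)=\rho(x_0)$ we have
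\begin{equation}\label{growth}
|u(x)-u(x_0)-Du(x_0)\cdot(x-x_0)|\le C|x-x_0|^{2s}.
\end{equation}
Both bounds are uniform as $s\to1$.
\item[(ii)] If $s>\frac12$ and $I$ is a Bellman operator, then $u\in C^{1,2s-1}(\overline V)$.
\item[(iii)] Let $s=\frac12$. Suppose that $f$ is constant, or that $f$ is H\"older continuous and Assumption \ref{A2}(a) holds. Then $u\in C^1(\overline V)$ and $|Du(x)-Du(y)|\le C\omega_{1/2}(|x-y|)$ in $V$.
\end{enumerate}
\end{thm}

\begin{rem*}
The hypotheses of \cite[Theorem 1]{Sa} imply Assumptions \ref{A1} and \ref{A2}(b); see the remark after the proof of Theorem \ref{T2}. One case with H\"older $f$ is left open here: $s=\frac12$ with nonconstant $f$, when only Assumption \ref{A2}(b) holds.
\end{rem*}

For variable $f$, \eqref{main} is no longer the obstacle problem for $\rho$. What replaces that reduction is an inequality of Lewy--Stampacchia type.

\begin{thm}\label{T2}
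Under Assumption \ref{A1}, problem \eqref{main} has a unique viscosity solution $u$. It is the largest function $v$ as in Assumption \ref{A1}(c), and in the viscosity sense
\begin{equation}\label{LS}
Iu\ge-f\quad\text{in }U,\qquad\qquad Iu\le-\inf_Uf\quad\text{in }\{u<\rho\}.
\end{equation}
\end{thm}

Theorem \ref{T1} is sharp already for the constraint $|Du|\le1$.

\begin{thm}\label{T3}
Let $n\ge2$ and $K=\overline{B_1}$. In (a) and (b), $I$ is any operator as in Assumption \ref{A1}(a), $\varphi=0$, and $f$ is a large constant.
\begin{enumerate}
\item[(a)] If $s<\frac12$ and $U=B_1$, then $u=1-|x|$ in $U$.
\item[(b)] Let $s\ge\frac12$, and let $\sigma$ be a modulus of continuity with $\sigma=o(\omega_s)$ at $0$. There is a convex $C^2$ domain $U\ni0$ such that no multiple of $\sigma$ is a modulus of continuity for $Du$ near $0$.
\item[(c)] Let $s>\frac12$ and $\alpha>0$. There are $\lambda,\Lambda,I$ and $\varphi$ satisfying Assumption \ref{A1}, with $U=B_1$ and $f=0$, such that $u$ is not $C^{1,\alpha}$ near $0$.
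\end{enumerate}
In (a) and (b) one can take instead $f=0$ and a smooth $\varphi$ that vanishes near $\overline U$ and has $|D\varphi|\le\frac12$. This works for every $I$ if $s\le\frac12$, and for a suitable linear $I$ if $s>\frac12$.
\end{thm}

Thus the exponent in (i) can be arbitrarily small, and (ii) fails for general operators. The function in (c) solves the unconstrained equation $Iu=0$. It is a nonlocal analogue, already in the plane, of the singular solutions of Nadirashvili and Vl\u adu\c t \cite{NV}; we have not seen such an example in the literature.

The last two theorems describe what happens when the data are better, or worse, than in Assumption \ref{A2}.

\begin{thm}\label{T4}
Suppose Assumption \ref{A1} holds with $I=-(-\Delta)^s$ and constant $f$. Let $\partial U$, $\partial K$ and $\varphi$ be smooth, let $\partial K$ have positive curvature, and let $\gamma^\circ(D\varphi)<1$. If $s\ge\frac23$, then $u\in C^{1,s}_{\rm loc}(U)$. For every $s<\frac23$ and $n\ge2$ this fails with $K=\overline{B_1}$, $\varphi=0$ and some analytic convex domain $U$.
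\end{thm}

\begin{thm}\label{T5}
Let $s>\frac12$, and fix $I$ and $K$. The solution is $C^1$ in $U$ for all $U,f,\varphi$ satisfying Assumption \ref{A1} if and only if $K^\circ$ is strictly convex.
\end{thm}

Section \ref{S2} contains the proof of Theorem \ref{T2} and the semiconcavity of $\rho$. The main step is to slide a test function along a segment on which the constraint is active, until it reaches a point where the equation holds. A similar translation is used in impulse control \cite{CF,DGW}, where a fixed cost keeps the target point inside the continuation region. Here there is no fixed cost, and we shrink the gauge slightly instead. Theorem \ref{T1} is proved in Section \ref{S3}, Theorem \ref{T3} in Section \ref{S4}, and Theorems \ref{T4} and \ref{T5} in Appendix \ref{App}.

\section{Assumptions and Preliminaries}\label{S2}

A \emph{test function} is a bounded $C^2$ function $\phi$ on $\R^n$. It \emph{touches $u$ from above} at $x$ if $\phi\ge u$ on $\R^n$ and $\phi(x)=u(x)$. Touching from below is defined in the same way.

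\begin{defn}
A bounded continuous $u$ is a \textbf{viscosity subsolution} of the equation in \eqref{main} if $\max\{-I\phi(x)-f(x),H(D\phi(x))\}\le0$ whenever $\phi$ touches $u$ from above at $x\in U$. It is a \textbf{supersolution} if the opposite inequality holds whenever $\phi$ touches from below, and a \textbf{solution} if it is both.
\end{defn}

All inequalities for $I$ and $M^\pm$ are meant in this sense, which agrees with that of \cite{CS1}; see \cite{BI}. The rescaled function $u(x_0+r\,\cdot)/r$ satisfies the same inequalities as $u$, with the right-hand side multiplied by $r^{2s-1}$ and $I$ replaced by an operator with the same $\lambda,\Lambda$. We use the following known facts about bounded continuous functions.

\begin{enumerate}
\item[(F1)] If $Iv\ge g_1$ and $Iw\le g_2$ in an open set, with $g_1,g_2$ continuous, then $M^+(v-w)\ge g_1-g_2$ there \cite[Lemma 5.8]{CS1}.
\item[(F2)] Let $M^+w\ge-A$ near $x$, and let a $C^2$ function touch $w$ from above near $x$, with contact at $x$. Then $\delta w(x,\cdot)\in L^1(\mu)$ and $M^+w(x)\ge-A$ pointwise \cite[Lemma 3.3]{CS1}. In particular, if $\psi\in C^2$, $\psi\ge w$ on $\R^n$ and $\psi(x)=w(x)$, then
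\begin{equation}\label{touch}
2\lambda\int(\psi-w)(x+y)\,d\mu(y)\le M^+\psi(x)+A .
\end{equation}
\item[(F3)] Viscosity inequalities pass to locally uniform limits of functions with a common bound $C(1+|x|)^\beta$, $\beta<2s$ \cite{CS1,CS2}. By truncation, (F2) also holds for functions with this growth.
\item[(F4)] Let $M^+w\ge-A$ and $M^-w\le A$ in $B_1$. Then
\[
\|w\|_{C^\alpha(B_{1/2})}\le C\big(A+\sup|w(x)|(1+|x|)^{-s}\big).
\]
If $w\ge0$ on $\R^n$, then also $\sup_{B_{1/4}}w\le C(w(0)+A)$. Here $C$ and $\alpha>0$ depend on $n,\lambda,\Lambda$ and a positive lower bound for $s$ \cite[Theorems 11.1, 12.1]{CS1}, \cite[Theorem 26]{CS2}.
\item[(F5)] Let $s>s_0>\frac12$ and $-A\le Iw\le A$ in $B_1$. Then
\[
\|w\|_{C^{1,\alpha}(B_{1/2})}\le C\big(A+\sup|w(x)|(1+|x|)^{-1}\big),
\]
with $C$ and $\alpha>0$ depending on $n,\lambda,\Lambda,s_0$ \cite[Theorem 4.1]{Kr}.
\item[(F6)] Let $I=\inf_a(L_a+c_a)$ be a Bellman operator, and let $\beta>0$ be small with $2s+\beta\notin\mathbb N$. If $Iw=g$ in $B_1$, then
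\[
\|w\|_{C^{2s+\beta}(B_{1/2})}\le C\big(\sup_a|c_a|+\|g\|_{C^\beta(B_1)}+\|w\|_{C^\beta(\R^n)}\big)
\]
whenever the right side is finite \cite[Theorem 1.3]{Se}.
\end{enumerate}

For an admissible $u$ define
\[
T(x)=\{y\in\R^n:u(x)=u(y)+\gamma(x-y)\}.
\]
This set is compact and contains $x$. If $x_j\to x$ and $y_j\in T(x_j)$, then $(y_j)$ is bounded and its limit points lie in $T(x)$. We also fix the function $\eta(x)=|x|^2/(1+|x|^2)$.

\begin{lem}\label{L1}
Let $u$ be an admissible supersolution, and let $\phi$ touch $u$ from below at $x_0$. If $T(x_0)\subset U$, then $I\phi(x_0)\le-\min_{T(x_0)}f$.
\end{lem}
\begin{proof}
Subtracting $\eps\eta(\cdot-x_0)$ from $\phi$ changes $I\phi(x_0)$ by $O(\eps)$. So we may assume $u-\phi\ge\eps\eta(\cdot-x_0)$. For $\theta\in[\frac12,1)$ consider
\[
\Phi(x,y)=u(y)+\theta\gamma(x-y)-\phi(x),
\]
which vanishes at $(x_0,x_0)$. Where $\Phi\le0$ we have $\gamma(x-y)\le C$, and therefore
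\begin{equation}\label{loc}
\eps\eta(x-x_0)\le u(x)-\phi(x)\le u(y)+\gamma(x-y)-\phi(x)\le C(1-\theta).
\end{equation}
Hence for $\theta$ near $1$ the function $\Phi$ has a minimum point $(x_\theta,y_\theta)$, and $x_\theta\to x_0$ as $\theta\to1$. Along a subsequence $y_\theta\to y_0$, and \eqref{loc} gives $y_0\in T(x_0)$. In particular $y_\theta\in U$ eventually.

Comparing the minimum with $\Phi(x_\theta+h,y_\theta)$ gives $\phi(x_\theta+h)-\phi(x_\theta)\le\theta\gamma(h)$. Thus $H(D\phi(x_\theta))\le\theta-1<0$. Comparing it with $\Phi(x_\theta+h,y_\theta+h)$ shows that $\phi(\cdot+x_\theta-y_\theta)$, plus a constant, touches $u$ from below at $y_\theta$. Since $u$ is a supersolution and $I$ is translation invariant, $I\phi(x_\theta)\le-f(y_\theta)$. Now let $\theta\to1$.
\end{proof}

\begin{lem}\label{L2}
Let $v$ be an admissible subsolution and $u$ an admissible supersolution. If $v\le u$ outside $U$, then $v\le u$ in $U$.
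\end{lem}
\begin{proof}
Suppose that $m=\max(v-u)>0$. Among the points of the compact set $\{v-u=m\}\subset U$ choose $x_0$ at which $u$ is smallest. Let $T$ refer to $u$. If $y\in T(x_0)$, then
\[
v(y)-u(y)\ge v(x_0)-\gamma(x_0-y)-u(y)=m .
\]
So $u(y)\ge u(x_0)$, which forces $y=x_0$. Consequently $T(x)$ is close to $x_0$ when $x$ is.

Given $\eps>0$, Lemma \ref{L1} now yields $Iu\le-f(x_0)+\eps$ in a ball around $x_0$. In a smaller ball $Iv\ge-f(x_0)-\eps$, so $M^+(v-u)\ge-2\eps$ by (F1). Then \eqref{touch} with $\psi=m$ gives
\[
\lambda m\,\mu(\{y:x_0+y\notin U\})\le\eps ,
\]
which is false for small $\eps$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
Every solution $u$ is admissible. Indeed, $H(Du)\le0$ in the viscosity sense gives $u(x)-u(y)\le\gamma(x-y)$ when the open segment from $y$ to $x$ lies in $U$; see \cite{Li}. A general segment can be split at its first and last points outside $U$, and between these we use that $\varphi$ is admissible. Uniqueness therefore follows from Lemma \ref{L2}.

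For existence we use Perron's method. Let $\mathcal S$ be the family of all $v$ as in Assumption \ref{A1}(c). Its members are subsolutions, and it is equi-Lipschitz and closed under maxima. So $u=\sup\mathcal S$ is a uniform limit of members of $\mathcal S$, and $u\in\mathcal S$ by (F3).

Suppose that $\phi$ touches $u$ from below at $x_0\in U$, with $H(D\phi)<0$ and $I\phi>-f$ at $x_0$. We may assume $u-\phi\ge\eps\eta(\cdot-x_0)$. For small $c>0$ the set $\{\phi+c\ge u\}$ lies in a ball in $U$ on which both strict inequalities persist. Then $\max\{u,\phi+c\}$ belongs to $\mathcal S$ and exceeds $u$ at $x_0$, a contradiction. Hence $u$ is a solution.

Finally, if $u(x)<\rho(x)$ then $T(x)\subset U$. So \eqref{LS} follows from Lemma \ref{L1}.
\end{proof}

\begin{rem*}
In \cite{Sa}, $f=0$ and one assumes a continuous $v$ with $Iv\ge0$ in $U$ and $\max_{z\notin U}[\varphi(z)-\gamma(z-\cdot)]\le v\le\rho$. Put $\tilde v(x)=\max_{z\in\R^n}[v(z)-\gamma(z-x)]$. This function is admissible, and the upper bound on $v$ shows that it equals $\varphi$ outside $U$. For $x\in U$, the lower bound shows that the maximum is attained at some $z\in U$. A translate of $v$, minus a constant, then lies below $\tilde v$ and agrees with it at $x$. Hence $I\tilde v\ge0$ in $U$, and Assumption \ref{A1}(c) holds.
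\end{rem*}

\subsection{Regularity of the obstacle}

In case (b) the next lemma plays the role of the exterior ball barrier of \cite{Sa}. The proof below needs neither an approximation of $K$ nor the convexity of $\varphi$.

\begin{lem}\label{L3}
Under Assumption \ref{A2} we have $\delta\rho(x,h)\le C|h|^2/d(x)$ for $x\in U$ and $|h|\le c\,d(x)$. In case (a) the constants $c,C>0$ depend only on $K$.
\end{lem}
\begin{proof}
Let $\rho(x)=\varphi(y)+\gamma(x-y)$ with $y\in\partial U$. In case (a) we use $\delta\rho(x,h)\le\delta\gamma(x-y,h)$ and the homogeneity of $\gamma$.

In case (b) let $B=B_{r_0}(y-r_0\nu)$, $|\nu|=1$, be an exterior ball at $y$. Put $l=\gamma(x-y)$, $\xi=(x-y)/l$ and $\theta=\max_{\partial U}\gamma^\circ(D\varphi)<1$. If $b>\max\{\xi\cdot\nu,0\}$, then $z=y+t(\xi-b\nu)$ lies in $B$ for small $t>0$. By the minimality of $y$,
\[
0\le\varphi(z)-\varphi(y)+\gamma(x-z)-l\le t\big(\theta+b\gamma(-\nu)-1+b\gamma(\nu)\big)+o(t).
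\]
This bounds every such $b$ from below. So $\xi\cdot\nu\ge c_0>0$, with $c_0$ independent of $x$.

For a constant $N$ and $|h|\le1/N$ set
\[
t_\pm=\frac{\pm h\cdot\nu+N|h|^2}{\xi\cdot\nu},\qquad y_\pm=y\pm h-t_\pm\xi .
\]
Then $(y_\pm-y)\cdot\nu=-N|h|^2$, and $|y_\pm-y|\le C_1|h|$ with $C_1$ independent of $N$. The choice $N=C_1^2/(2r_0)$ gives $y_\pm\in\overline B\subset\R^n\setminus U$. Moreover $x\pm h-y_\pm=(l+t_\pm)\xi$, and $l+t_\pm>0$ if $|h|\le c\,d(x)$. Hence
\[
\delta\rho(x,h)\le\varphi(y_+)+\varphi(y_-)-2\varphi(y)+t_++t_- .
\]
Both $t_++t_-$ and $y_++y_--2y$ are $O(|h|^2)$, so the right side is at most $C|h|^2$.
\end{proof}

In particular $\rho-A|x|^2$ is concave on each ball $B\subset\subset U$, with $A=C/\operatorname{dist}(B,\partial U)$.

\section{Proof of Theorem \ref{T1}}\label{S3}

The proof has three parts. In Part I we bound $Iu$ from both sides and deduce (i). In Part II we obtain (ii) by interpolating between this bound and (F6). When $s=\frac12$ a bound on $Iu$ does not give continuity of the gradient, and in Part III we use the following proposition instead. Its proof uses a weight of small growth, as in Silvestre's proof of the H\"older estimate \cite{Si}. In this section $\omega=\omega_{1/2}$.

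\begin{prop}\label{P1}
Let $s=\frac12$, and let $v$ be bounded with Lipschitz constant $A$ on $\R^n$. Let $\varrho\ge v$ in $B_{16}$, with $\varrho-A|x|^2$ concave. Suppose that, for a constant $c$ with $|c|\le A$,
\[
Iv\ge-c\ \text{ in }B_{16},\qquad Iv\le-c\ \text{ in }B_{16}\cap\{v<\varrho\}.
\]
Put $N=1+\int_{|y|>1}\delta v(0,y)^+d\mu(y)$. Then for each $t\in(0,1]$ there is $p\in\R^n$ such that
\begin{equation}\label{crit}
\|Dv-p\|_{L^\infty(B_t)}+\int_{B_t}\delta v(0,y)^+d\mu(y)\le CN\omega(t),
\end{equation}
where $C$ depends only on $n,\lambda,\Lambda,A$.
\end{prop}
\begin{proof}
Let $P=\{v=\varrho\}$. We first show that for each $x_0\in P\cap B_1$ there is $p$ with
\begin{equation}\label{contact}
|Dv(x)-p|\le CN\omega(t)\big(1+|x-x_0|/t\big)^{1/2}\quad\text{for a.e. }x\in\R^n,\quad0<t\le1 .
\end{equation}
Move the origin to $x_0$; this changes $N$ by at most $C$. There is an affine function $\ell(x)=v(0)+p\cdot x$ with $\varrho\le\ell+A|x|^2$ in $B_{15}$, and $|p|\le A$. Put $z=\ell+A|x|^2-v$, so that $z\ge0$ in $B_{15}$. By (F2) we have $M^+v(0)\ge-c$ pointwise. Since $\delta v(0,y)=2A|y|^2-z(y)-z(-y)$, this gives $\int_{B_8}z\,d\mu\le CN$. With $t_k=2^{-k}$, the numbers
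\[
a_k=t_k+t_k^{-n-1}\int_{B_{8t_k}}z\,dx\qquad\text{therefore satisfy}\qquad\sum_{k\ge1}a_k\le CN .
\]
The function $\ell+A|x|^2-\varrho$ is convex and lies between $0$ and $z$. Its supremum on $B_{4t_k}$ is bounded by a multiple of its mean on $B_{8t_k}$, hence by $Ct_ka_k$. It follows that
\begin{equation}\label{obst}
|D\varrho-p|\le Ca_k\quad\text{a.e. in }B_{2t_k}.
\end{equation}

Fix $m\ge1$ and $0<|h|\le t_m$, and let
\[
w(x)=\frac{v(x+h)-v(x)-p\cdot h}{|h|}.
\]
Then $|w|\le2A$, and $M^+w\ge0$ in $B_1\setminus P$ by (F1). For $\beta\in(0,\frac12]$, to be chosen, let $\psi(x)=(1+|x|^2)^{\beta/2}$. For $x\in B_1$ we have $\delta\psi(x,y)\le C\beta|y|^2$, and also $\delta\psi(x,y)\le C\beta|y|^{1/2}\log(2+|y|)$ if $|y|\ge1$. Thus $M^+\psi\le C_0\beta$ in $B_1$. Put $\psi_k=\psi(\cdot/t_k)$, $\Phi_k=\sup(w^+/\psi_k)$ and $\theta=(5/8)^{\beta/2}$. We claim that
\begin{equation}\label{rec}
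\Phi_k\le\theta\Phi_{k-1}+Ca_k\qquad(1\le k\le m).
\end{equation}
We may assume $\Phi_k>0$. Then the supremum is attained at some point $\bar x$, and there are three cases.

If $|\bar x|\ge t_k$, then $\psi_{k-1}(\bar x)\le\theta\psi_k(\bar x)$, so $\Phi_k\le\theta\Phi_{k-1}$.

If $\bar x\in B_{t_k}\cap P$, then $v(\bar x+h)-v(\bar x)\le\varrho(\bar x+h)-\varrho(\bar x)$. So $\Phi_k\le w(\bar x)\le Ca_k$ by \eqref{obst}.

If $\bar x\in B_{t_k}\setminus P$, apply \eqref{touch} with the function $\Phi_k\psi_k$. Let $\zeta\ge0$ be a mollifier supported in $B_{t_k}$, with $\int\zeta=1$, $\zeta\le Ct_k^{-n}$ and $|D\zeta|\le Ct_k^{-n-1}$. The density of $\mu$ at $x-\bar x$ is at least a fixed multiple of $\zeta(x)/t_k$. Hence
\[
\Phi_k-\int w\zeta\le\int(\Phi_k\psi_k-w)\zeta\le C_1\beta\,\Phi_k,
\]
with $C_1$ independent of $\beta$. Moving the difference quotient onto $\zeta$ gives
\[
\int w\zeta\le Ct_k^{-n-1}\int_{B_{2t_k}}|v-\ell|\le Ca_k .
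\]
We fix $\beta$ so that $C_1\beta\le\frac12$, and \eqref{rec} follows.

The sequence $\Phi_k$ is nonincreasing and $\Phi_0\le2A$. Summing \eqref{rec} gives $m\Phi_m\le\sum_{k=1}^m\Phi_k\le CN$. Letting $h\to0$ in all directions, we get $|Dv-p|\le CN\psi_m/m$ a.e. This proves \eqref{contact}.

Now return to the original coordinates, and let $r=\min\{1,\operatorname{dist}(0,P)\}$. If $r<1$, take $x_0\in P$ with $|x_0|=r$, and $p$ as in \eqref{contact}. If $r=1$, take $p=0$. In both cases
\begin{equation}\label{far}
|Dv(x)-p|\le CN\omega(t)(1+|x|/t)^{1/2}\quad\text{a.e.,}\qquad r/4<t\le1 .
\end{equation}
Suppose $r>0$. For small $h$, (F1) gives $M^-w\le0\le M^+w$ in $B_{r/2}$. We apply (F4) at this scale, using \eqref{far} with $t=r$, and let $h\to0$. The result is
\[
|Dv(x)-Dv(0)|\le CN\omega(r)(|x|/r)^\alpha\quad\text{in }B_{r/4}.
\]
For $t\le r$ we have $\omega(r)/\omega(t)\le1+\log(r/t)$, so $\omega(r)(t/r)^\alpha\le C\omega(t)$. This proves \eqref{crit} for $t\le r/4$, with $Dv(0)$ as the vector.

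For $t>r/4$, the first term of \eqref{crit} is bounded by \eqref{far}. The integral over $B_{r/4}$ has just been estimated. The rest of the integral is at most $C$ if $r=1$. If $r<1$, then \eqref{far} gives, for $|y|<t$,
\[
\delta v(0,y)\le\delta v(x_0,y)+CN\omega(t)r\le2A|y|^2+CN\omega(t)r .
\]
Integration over $r/4<|y|<t$ completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
Existence, uniqueness and the Lipschitz bound are contained in Theorem \ref{T2}.

\medskip\noindent PART I.
Let $V\subset\subset V'\subset\subset U$, and let $\phi$ touch $u$ from below at $x\in V'$. If $u(x)<\rho(x)$, then $I\phi(x)\le\|f\|_{L^\infty}$ by \eqref{LS}. Otherwise Lemma \ref{L3} and the boundedness of $\rho$ give
\[
\delta\phi(x,y)\le\delta\rho(x,y)\le C\min\{|y|^2,1\},
\]
so $I\phi(x)\le M^+\phi(x)\le C$. Together with \eqref{LS} this proves
\begin{equation}\label{bdd}
-C\le Iu\le C\quad\text{in }V',
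\end{equation}
uniformly for $s>s_0$. The $C^{1,\alpha}$ estimate follows from (F5).

For \eqref{growth} we use the Harnack argument that is classical for obstacle problems \cite{CK}. Let $x_0\in V$ and $u(x_0)=\rho(x_0)$. By Lemma \ref{L3} there is a test function $\psi$, of controlled $C^2$ norm, that touches $u$ from above at $x_0$. The function $z=\psi-u\ge0$ vanishes at $x_0$, and $M^+z\ge-C$ and $M^-z\le C$ in $V'$ by \eqref{bdd}. The rescaled Harnack inequality (F4) gives $z\le Cr^{2s}$ in $B_r(x_0)$ for small $r$. Since $D\psi(x_0)=Du(x_0)$, this is \eqref{growth} near $x_0$. Away from $x_0$ it follows from the Lipschitz bound.

\medskip\noindent PART II.
Replacing $u$ by $-u$ and $I$ by $-I(-\,\cdot)$ if necessary, we may assume that $I$ is an infimum. We will use only that $u$ is bounded, has a Lipschitz constant $A$, and satisfies \eqref{bdd}. After rescaling, \eqref{bdd} holds in $B_5$.

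Let $0<r<\frac14$ and $\eps=r^{2s}$. Consider the equation
\[
w-\eps Iw=u\quad\text{in }\R^n .
\]
The constant $\inf u$ is a subsolution. Testing with small multiples of translates of $\eta$ shows that every bounded continuous subsolution is at most $\sup u$. Let $w$ be the supremum of these subsolutions. The family is invariant under $v\mapsto v(\cdot+h)-A|h|$, so $w$ has Lipschitz constant $A$. By Perron's argument, as in the proof of Theorem \ref{T2}, $w$ is a solution.

Put $z=w-u$. By (F1),
\[
M^+z\ge z/\eps-C,\qquad M^-z\le z/\eps+C\qquad\text{in }B_5 .
\]
Take a smooth $\psi\ge0$ that vanishes in $B_4$ and equals $2\|u\|_{L^\infty}$ outside $B_{9/2}$. A positive maximum of $z-\psi$ is attained in $B_{9/2}$, and at that point $z/\eps\le C+M^+\psi$. The same reasoning applies to $-z$. Hence $|z|\le C\eps$ in $B_4$.

Let $\chi$ be a cutoff function supported in $B_4$ and equal to $1$ in $B_3$. Then $|\chi z|\le Cr^{2s}$ on $\R^n$, while $M^+(\chi z)\ge-C$ and $M^-(\chi z)\le C$ in $B_2$. Applying (F4) on balls of radius $r$, we find
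\[
\|z/\eps\|_{C^\beta(B_1)}\le Cr^{-\beta}
\]
for a small fixed $\beta<2-2s$. Since $Iw=z/\eps$, (F6) yields $\|w\|_{C^{2s+\beta}(B_{1/2})}\le Cr^{-\beta}$. So for $x\in B_{1/4}$ and $|h|=r$,
\[
|\delta u(x,h)|\le4\|z\|_{L^\infty(B_1)}+|\delta w(x,h)|\le C|h|^{2s}.
\]
As $r$ is arbitrary and $1<2s<2$, the characterization of H\"older spaces by second differences gives $u\in C^{1,2s-1}$ near $0$. This proves (ii).

\medskip\noindent PART III.
Let $s=\frac12$. Suppose first that $f$ is constant. By \eqref{LS} and Lemma \ref{L3}, Proposition \ref{P1} applies to $u(x+R\,\cdot)/R$, for a fixed small $R$ and all $x$ near $\overline V$, with $N\le C$. So the essential oscillation of $Du$ on $B_t(x)$ is at most $C\omega(t)$, which is (iii).

Now let $f\in C^\vartheta$ with $0<\vartheta\le1$, and let Assumption \ref{A2}(a) hold. Take a point near $\overline V$ as the origin. For small $R$ let $B=B_{32R}$, and let $\rho_B$ be the obstacle for $B$ with exterior data $u$. Let $v$ be the solution in $B$ with exterior data $u$ and constant right-hand side $\max_{\overline B}f$. By Theorem \ref{T2} it exists and $u\le v\le\rho_B$. Applying \eqref{LS} to both functions in $B$, we get $M^+(v-u)\ge-CR^\vartheta$ in $\{v>u\}$. Then \eqref{touch} at a maximum point of $v-u$ gives
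\[
0\le v-u\le CR^{1+\vartheta}.
\]
By Lemma \ref{L3}, Proposition \ref{P1} applies to $v(R\,\cdot)/R$ with $A$ independent of $R$. Its constant $N$ is at most $CN(R)$, where
\[
N(R)=1+\int_{|y|>R}\delta u(0,y)^+d\mu(y).
\]

Let $\eps=\vartheta/4$, fix a small $r_0$, and put $r_{j+1}=r_j^{1+\eps}$ and $b_j=(1+\eps)^{-j}$. Then $b_j$ is comparable to $\omega(r_j)$. For $j\ge1$ we use the above with $R=r_{j-1}$ and $t=r_j/R=R^\eps$. Note that $\omega(t)\le Cb_j$ and $R^{1+\vartheta}\le R^\eps r_{j+1}\le Cb_jr_{j+1}$. Thus \eqref{crit} gives a vector $p_j$ with
\begin{gather*}
N(r_{j+1})\le(1+Cb_j)N(r_j),\\
|u(y)-u(0)-p_j\cdot y|\le CN(r_j)b_j|y|\qquad(r_{j+1}\le|y|\le r_j).
\end{gather*}
Since $\sum b_j<\infty$, the first line shows that $N(r_j)$ is bounded. The second line, used on the sphere $|y|=r_{j+1}$, then gives $|p_j-p_{j+1}|\le Cb_j$. So $p_j\to p$ with $|p_j-p|\le Cb_j$, and
\[
|u(y)-u(0)-p\cdot y|\le C|y|\omega(|y|)\qquad(|y|\le r_1).
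\]
The constant does not depend on the choice of the origin. Comparing these expansions at two nearby points proves (iii).
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S4}

In (a) and (b) we have $\rho=d$ in $U$. The plan is to find an admissible $v$ that vanishes outside $U$, satisfies $Iv\ge-C$, and agrees with $d$ at a point where $d$ is irregular. For every constant $f\ge C$, Theorem \ref{T2} then gives
\begin{equation}\label{squeeze}
v\le u\le d\quad\text{in }U .
\end{equation}

\begin{proof}[\textbf{Proof of (a)}]
The function $v=(1-|x|)^+$ satisfies $\delta v\ge-2\min\{|y|,1\}$, and this bound is $\mu$-integrable when $s<\frac12$. So $Iv\ge-C$, and \eqref{squeeze} applies.
\end{proof}

\begin{proof}[\textbf{Proof of (b)}]
Let $m$ be a concave increasing bijection of $[0,\infty)$, of class $C^1$ on $(0,\infty)$, such that
\begin{equation}\label{dini}
\int_0^1m(t)t^{-2s}dt<\infty .
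\end{equation}
We construct $U$ such that, for a fixed unit vector $e$,
\begin{equation}\label{rough}
\delta u(0,h)\le-|h|\,m(|h|)\quad\text{for all small }h\perp e .
\end{equation}

Let $\Psi(0)=0$ and $\Psi'=m^{-1}$, and put $G(q)=\Psi(|q-e|)$. The function $\Psi'$ is convex and $C^1$ on $[0,\infty)$, and it vanishes at $0$. So $G\in C^2(\R^n)$, and the eigenvalues of $D^2G(q)$ are at least $\Psi'(r)/r$ with $r=|q-e|$. This quotient is nondecreasing in $r$. For a small $\kappa\in(0,\frac14]$ let
\[
U=\{x:q\cdot x<1+\kappa G(q)\ \text{ for all }|q|=1\}.
\]
The restriction of $1+\kappa G$ to the unit sphere is $C^2$-close to $1$. It is therefore the support function of $U$, and $\partial U$ is $C^2$ with positive curvature \cite[Section 2.5]{Sc}. Define
\[
v_1(x)=\min_{|q|\le1}\,[1+\kappa G(q)-q\cdot x],\qquad v=v_1^+ .
\]
Then $v$ is admissible and vanishes outside $U$, and $v(0)=1=d(0)$.

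The minimizer $q(x)$ is unique, and $Dv_1=-q$. Let $q=q(x)$, $q'=q(x')$ and $l=|q-q'|$. At least half of the segment $[q,q']$ is at distance $\ge l/4$ from $e$. The optimality conditions at $q$ and $q'$ therefore give
\[
l\,|x-x'|\ge\kappa\,(DG(q)-DG(q'))\cdot(q-q')\ge2\kappa l\,\Psi'(l/4).
\]
Hence $l\le Cm(|x-x'|)$. Where $v>0$ we obtain $\delta v\ge\delta v_1\ge-C|y|m(|y|)$, and where $v=0$ we have $\delta v\ge0$. Also $v$ is bounded. So \eqref{dini} gives $Iv\ge-C$, and \eqref{squeeze} holds. In particular $u(0)=1$.

Let $h\perp e$, $|h|=t$ and $\tau=m(t)$. Put $q_\pm=e\cos\tau\pm(h/t)\sin\tau$. Then $G(q_\pm)\le\Psi(\tau)\le\tau\Psi'(\tau)=\tau t$. For small $t$ it follows that
\[
u(\pm h)\le d(\pm h)\le1+\kappa G(q_\pm)\mp q_\pm\cdot h\le1+\kappa\tau t-t\sin\tau\le1-\tfrac12\tau t .
\]
This is \eqref{rough}.

Given $\sigma$, choose $r_k\to0$ in $(0,1)$ with $\sigma(r_k)\le4^{-k}\omega_s(r_k)$, and take
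\[
m(t)=t+\sum_k2^{-k}\omega_s(r_k)\frac t{t+r_k}.
\]
Condition \eqref{dini} holds because $\int_0^1t^{1-2s}(t+r)^{-1}dt\le C/\omega_s(r)$. Also $m(r_k)\ge2^{k-1}\sigma(r_k)$. A modulus $C\sigma$ for $Du$ would give $|\delta u(0,h)|\le2C|h|\sigma(|h|)$, which contradicts \eqref{rough}.
\end{proof}

\begin{proof}[\textbf{Proof of the last assertion}]
Let $\varphi\ge0$ be smooth and bounded, with $|D\varphi|\le\frac12$ and $\varphi=0$ near $\overline U$. Then $v+\varphi$ is admissible, $\rho=d$ in $U$, and $I(v+\varphi)\ge-C+M^-\varphi$ in $U$.

If $s\le\frac12$, then $\int_{|y|>1}|y|\,d\mu=\infty$. So $M^-\varphi$ can be made arbitrarily large in $U$, by letting $\varphi$ grow linearly on a large ball. If $s>\frac12$, choose $\varphi=1+\sup v$ outside some ball. For a large $R$ we have $\delta(v+\varphi)(x,y)\ge2$ when $x\in U$ and $|y|>R$. Let $I$ be the linear operator with $a(y)=1$ for $|y|\le R$ and $a(y)=\Lambda$ for $|y|>R$, where $\Lambda$ is large. In both cases $I(v+\varphi)\ge0$ in $U$. So \eqref{squeeze} holds with $f=0$, and this is all that was used.
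\end{proof}

\begin{proof}[\textbf{Proof of (c)}]
As in \cite{NV}, we choose a singular function first and then build an operator for it. Fix $1<\beta<\min\{2s,1+\alpha\}$, and let
\[
Q(x)=x_1^3-3x_1x_2^2,\qquad w(x)=|x|^{\beta-3}Q(x),\qquad g_x=\delta w(x,\cdot).
\]
Since $w$ is odd, $g_0=0$ and $Dw$ is even. Let $\|\cdot\|$ be the norm of $L^1(\mu)$. For $x,y$ near a point other than $0$ we have
\[
|g_x(h)-g_y(h)|\le C|x-y|\min\{|h|^2,|h|^{\beta-1}\},
\]
and $|g_x(h)|$ satisfies the same bound without the factor $|x-y|$. So $x\mapsto g_x$ is locally Lipschitz from $\R^n\setminus\{0\}$ into $L^1(\mu)$. We claim that
\begin{equation}\label{two}
\|(g_x-g_y)^+\|\ge c|x-y|,\qquad\|(g_x-g_y)^+\|\ge c\|g_x-g_y\|\qquad(|x|,|y|\le1).
\end{equation}

For a unit vector $e$ we have
\[
e\cdot Dw=|x|^{\beta-5}\big(|x|^2e\cdot DQ+(\beta-3)(e\cdot x)Q\big).
\]
This has mean zero on the unit sphere, by the orthogonality of spherical harmonics. It is not identically zero, because $|x|^2$ does not divide a product of real linear forms. By compactness, the integral of $(e\cdot Dw)^+$ over the unit sphere has a positive lower bound independent of $e$. Next, $D^2w$ is bounded outside $B_1$. So for $|x|,|y|\le1$ and $|h|\ge2$,
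\[
g_x(h)-g_y(h)=2(x-y)\cdot Dw(h)+O(|x-y|).
\]
Since $Dw$ is homogeneous of degree $\beta-1>0$, integration over a fixed annulus of large radius proves the first inequality in \eqref{two}.

The second inequality is invariant under scaling, so we may assume $\max\{|x|,|y|\}=1$. If one of the points is $0$, or both have norm at least a fixed $\eps>0$, then $\|g_x-g_y\|\le C_\eps|x-y|$ and the first inequality suffices. It remains to treat $|x|=1$ and $0<|y|<\eps$, and the same with $x,y$ exchanged. By scaling and the first inequality, both $\|g_y^+\|$ and $\|g_y^-\|$ are comparable to $|y|^{\beta-2s}$. This quantity tends to infinity as $y\to0$, while $\|g_x\|\le C$. So for small $\eps$ the positive and negative parts of $g_x-g_y$ have comparable norms. This proves \eqref{two}.

Let $\chi$ be a smooth radial cutoff function equal to $1$ in $B_1$, and put $u=\chi(\cdot/R)w$. The function $w-u$ vanishes in $B_R$, and its gradient is $O(|x|^{\beta-1})$ uniformly in $R$. For $x,y\in B_1$ and $R\ge2$ this gives
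\[
\|\delta(w-u)(x,\cdot)-\delta(w-u)(y,\cdot)\|\le CR^{\beta-1-2s}|x-y| .
\]
Hence for large $R$ the second inequality in \eqref{two} holds, with a constant $c'\in(0,1)$, for the functions $\delta u(x,\cdot)$, $x\in B_1$. Multiplying $u$ by a small constant, we also have $|Du|\le\frac12$. Set $\Lambda=1$, $\lambda=c'$, and
\[
\mathcal M(g)=\Lambda\|g^+\|-\lambda\|g^-\|,\qquad Iv(x)=\inf_{y\in B_1}\mathcal M\big(\delta v(x,\cdot)-\delta u(y,\cdot)\big).
\]
By the choice of $\lambda$, we have $\mathcal M(\delta u(x,\cdot)-\delta u(y,\cdot))\ge0$ for $x,y\in B_1$, with equality when $y=x$. Taking $x=0$ shows that $I0=0$, since $\delta u(0,\cdot)=0$. The operator $I$ is then finite, translation invariant and elliptic, because $\mathcal M$ is subadditive. Taking $x\ne0$ shows that $Iu=0$ pointwise in $B_1\setminus\{0\}$.

No test function touches $u$ at $0$, because $Du(0)=0$ and $u$ is a nonzero multiple of $x_1|x_1|^{\beta-1}$ on the first axis near $0$. So $Iu=0$ in $B_1$ in the viscosity sense, and $u$ solves \eqref{main} with $\varphi=u$ and $f=0$. Since $\beta<1+\alpha$, it is not $C^{1,\alpha}$ near $0$.
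\end{proof}

\appendix
\section{Proofs of Theorems \ref{T4} and \ref{T5}}\label{App}

Here $P=\{x\in U:u(x)=\rho(x)\}$ denotes the coincidence set.

\begin{proof}[\textbf{Proof of Theorem \ref{T4}}]
For $s<\frac12$ the counterexample is Theorem \ref{T3}(a). For $\frac12\le s<\frac23$ take $m(t)=t^{1/3}$ in the proof of Theorem \ref{T3}(b). Then \eqref{dini} holds, and the support function $1+\kappa(1-q\cdot e)^2$ is analytic. By \eqref{rough}, $u$ is not $C^{1,\alpha}$ for any $\alpha>\frac13$.

Now let $s\ge\frac23$. By \eqref{LS}, $(-\Delta)^su=f$ in $U\setminus P$, so $u$ is smooth there. Let $x_0\in P$, and put $F(x,y)=\varphi(y)+\gamma(x-y)$ for $y\in\partial U$. We show that $F(x_0,\cdot)$ has a unique and nondegenerate minimum.

By Theorem \ref{T1}, $u$ is $C^1$. So every minimizer $y_0$ satisfies $D\gamma(x_0-y_0)=Du(x_0)$. As $K$ is strictly convex, all minimizers lie on one half-line from $x_0$. If there were two, the nearer one $y'$ and the farther one $y''$ would satisfy $\varphi(y')-\varphi(y'')=\gamma(y'-y'')$. This contradicts $\gamma^\circ(D\varphi)<1$. Moreover $x_0-y_0$ is not tangent to $\partial U$ at $y_0$, since otherwise the first order condition would give $D\varphi(y_0)\cdot(x_0-y_0)=\gamma(x_0-y_0)$.

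Suppose that the minimum is degenerate. Then there is a smooth curve $y(t)$ in $\partial U$ with $y(0)=y_0$ and $y'(0)\ne0$, along which $F(x_0,\cdot)$ has zero second derivative at $t=0$. The kernel of $D^2\gamma(x_0-y_0)$ is spanned by $x_0-y_0$, so $b=D^2\gamma(x_0-y_0)y'(0)$ is nonzero. In the following Taylor expansion the terms of odd order cancel:
\begin{align*}
\delta u(x_0,h)&\le F(x_0+h,y(t))+F(x_0-h,y(-t))-2F(x_0,y_0)\\
&\le-2t\,b\cdot h+C(|h|^2+t^4).
\end{align*}
With $t=\eps(b\cdot h)^{1/3}$ and $\eps$ small, we get $\delta u(x_0,h)\le C|h|^2-\eps|b\cdot h|^{4/3}$ for small $h$. Since $2s\ge\frac43$, the function $\delta u(x_0,\cdot)$ is not in $L^1(\mu)$. This contradicts (F2), because $F(\cdot,y_0)$ touches $u$ from above at $x_0$.

By the implicit function theorem, $\rho$ is therefore smooth near $x_0$. Let $g$ be the multiple of $(R^2-|x|^2)_+^s$ that solves $(-\Delta)^sg=f$ in a ball $B_R\supset\overline U$. By \eqref{LS}, $w=g-u$ satisfies
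\[
\min\{(-\Delta)^sw,\;w-(g-\rho)\}=0
\]
near $x_0$. Bounded solutions of this obstacle problem in a ball are $C^{1,s}$ in the half ball when the obstacle is $C^\beta$ with $\beta>1+2s$ \cite[Corollary 1.3]{RTW}. Hence $u$ is $C^{1,s}$ near $x_0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T5}}]
Suppose that $K^\circ$ is strictly convex. Its support function $\gamma$ is then $C^1$ away from $0$ \cite[Section 1.7]{Sc}. By \eqref{LS} and (F5), $u$ is $C^1$ in $U\setminus P$.

Let $x_j\in P$ with $x_j\to x_0\in P$, and let $r_j\to0$. Let $y_j\in\partial U$ attain the minimum in $\rho(x_j)$, and put $p_j=D\gamma(x_j-y_j)$. The functions
\[
w_j(x)=\frac{u(x_j+r_jx)-u(x_j)}{r_j}-p_j\cdot x
\]
are equi-Lipschitz and vanish at $0$. They satisfy $w_j\le o(1)$ on bounded sets, and $M^+w_j\ge-Cr_j^{2s-1}$ in $B_1$. By (F3), any locally uniform limit $w$ satisfies $w\le0=w(0)$ and $M^+w\ge0$ in $B_1$. Then \eqref{touch} with $\psi=0$ gives $w\equiv0$. So $u$ is differentiable at the points of $P$, uniformly on compact subsets of $P$. In particular the restriction of $Du$ to $P$ is continuous.

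Next let $x\in U\setminus P$ tend to $x_0\in P$, and let $r=\operatorname{dist}(x,P)$. By \eqref{LS} and (F5), the functions $(u(x+r\,\cdot)-u(x))/r$ are bounded in $C^{1,\alpha}(B_{1/2})$. By the uniform differentiability at the nearest point of $P$, they converge uniformly on $B_1$ to $y\mapsto Du(x_0)\cdot y$. Hence $Du(x)\to Du(x_0)$, and $u\in C^1(U)$.

Conversely, suppose that $\partial K^\circ$ contains a segment $[p_1,p_2]$ with $p_1\ne p_2$. Let $\psi(x)=\max\{p_1\cdot x,p_2\cdot x\}$, and let $\varphi$ be its truncation at the levels $\pm N$, which is admissible. For $x\in B_1$ we have $\delta\psi(x,\cdot)\ge0$ and $\int_{B_3}\delta\psi(x,y)\,d\mu(y)\ge c>0$. Hence $I\varphi\ge\lambda c-CN^{1-2s}\ge0$ in $B_1$ for large $N$. A test function touching $\varphi$ from below in $B_1$ has its gradient in $[p_1,p_2]$, where $H=0$. So $\varphi$ itself solves \eqref{main} with $U=B_1$ and $f=0$, and it is not $C^1$.
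\end{proof}

\end{document}
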